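# Secant varieties of Veronese surfaces and third secant varieties of Veronese varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanev proved that the chordal variety of a Veronese variety is arithmetically Cohen–Macaulay, that its cone has rational singularities, and that its ideal is generated by catalecticant minors. We prove the same for the third secant variety of $v_d(\mathbb P^n)$ for all $n\ge2$ and $d\ge4$, and for the $r$-th secant variety of $v_d(\mathbb P^2)$ for all $r$ and $d\ge 2r-1$. The latter satisfies property $N_{r+1,p}$ for $d\ge 2r+p-2$. We also show that Cohen–Macaulayness can fail for $d=2r/3$.

## 1. Introduction

We work over $\mathbb C$. Let $S=\mathbb C[x_0,\dots,x_n]$, let $d\geq 1$, and put $R=\operatorname{Sym}(S_d)$. Let $\sigma_r\subset S_d^*$ be the closure of the set of linear combinations of $r$ point evaluations. It is the affine cone over the $r$-th secant variety of $v_d(\mathbb P^n)$. Let $I_r\subset R$ be its ideal.

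For $a+b=d$, the catalecticant $\operatorname{Cat}_{a,b}$ is the matrix of linear forms given by the multiplication $S_a\times S_b\to S_d$. We write $J_m(a,b)$ for its ideal of $m\times m$ minors.

### Known results

* **Chordal varieties.** Kanev [Ka] proved that $\sigma_2$ is normal and Cohen–Macaulay with rational singularities, and that $I_2=J_3(1,d-1)+J_3(2,d-2)$. Raicu [Ra] showed that one catalecticant suffices. Lacini's effective theorem [La] gives property $N_{3,p}$ for $n=2$ when $d\ge 6p+25$.
* **Curves.** The case $n=1$ is classical. Ein, Niu and Park [ENP] treat secant varieties of all smooth curves.
* **Set- and scheme-theoretic equations.** For $n\le3$ and $a,b\ge r$, the ideal $J_{r+1}(a,b)$ defines $\sigma_r$ as a set [BB]; see [BK] for scheme-theoretic refinements. For $d\ge4$, catalecticant minors define the third secant variety as a projective scheme [LO].
* **Asymptotic results.** Let $n=2$ or $r\le3$. Choi, Lacini, Park and Sheridan [CLPS] proved that for $d\gg0$ the secant variety is arithmetically Cohen–Macaulay, has rational singularities, and satisfies $N_{r+1,p}$. For $n=2$, Agostini and Park [AP] proved $I_r=J_{r+1}(a,b)$ for $a,b\gg0$. These theorems cover general smooth varieties but give no bound on the degree. The case $r=3$, $n\ge3$ is not covered by [AP].
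* **An effective result for $r=3$.** Choi and Park [CP] obtain arithmetic Cohen–Macaulayness and rational singularities for $d\ge 2n+2$.

### New results

**Theorem A.** *Let $n=2$ and $r\ge1$.*

1. *If $d\ge 2r-2$, then $\sigma_r$ is normal and Cohen–Macaulay with rational singularities.*
2. *If $d\ge 2r+p-2$, then property $N_{r+1,p}$ holds. That is, $\operatorname{Tor}^R_s(R/I_r,\mathbb C)$ is concentrated in degree $r+s$ for $1\le s\le p$.*
3. *If $a,b\ge r$, or if $\{a,b\}=\{r-1,r\}$, then $I_r=J_{r+1}(a,b)$.*

For $r=1$, part (2) is Green's theorem that $v_d(\mathbb P^2)$ satisfies $N_d$.

For $d\ge 2r$, the condition in (3) is also necessary. Indeed, suppose $a<r$. At a general combination of $r+1$ collinear points, $\operatorname{Cat}_{a,b}$ has rank at most $r$, while $\operatorname{Cat}_{r,d-r}$ has rank $r+1$.

**Theorem B.** *For all $n\ge2$ and $d\ge4$, the variety $\sigma_3$ is normal and Cohen–Macaulay with rational singularities. Its ideal is*

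* *$J_4(a,b)$ for any $a,b\ge3$ with $a+b=d$, if $d\ge6$;*
* *$J_4(2,3)$, if $d=5$;*
* *$J_4(1,3)+J_4(2,2)$, if $d=4$.*

Theorem 7.1 gives a version for every $r$ and $n$, for forms in three essential variables.

We do not claim that the bounds in A(1) and A(2) are optimal. The next result shows that a bound growing linearly with $r$ is necessary.

**Theorem C.** *Let $n=2$, $d=2a$ and $r=3a$, with $a\ge4$. Then $\sigma_r$ is neither normal nor Cohen–Macaulay.*

This disproves Geramita's conjecture, recorded in [Oe], that all secant varieties of Veronese varieties are arithmetically Cohen–Macaulay. Non-normal points arising from two Waring decompositions were found earlier by Angelini and Chiantini [AC, Remark 4.10].

### Method

We use the Hilbert scheme framework of [ENP, CLPS], with the asymptotic theorems of [CLPS] as input. We filter the relevant sheaves by order of vanishing along a line. The local calculation extends Cavey's description of leading terms of products of alternating polynomials [Ca].

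This filtration is only equivariant under a parabolic subgroup, whereas the cohomology groups are $GL_3$-modules. Comparing the two structures gives both the effective vanishing theorem (§4) and generation by minors (§6).

## 2. Preliminaries

By polarization, $R_m$ is the space of symmetric forms $f(z_1,\dots,z_m)$ of degree $d$ in each point $z_i$. Evaluating on a linear combination of $r$ point evaluations shows that

$$f\in I_r\iff f\text{ vanishes whenever the }z_i\text{ take at most }r\text{ distinct values}.\tag{2.1}$$

Up to a scalar, the $m\times m$ minors of $\operatorname{Cat}_{a,b}$ correspond to the products

$$\det(g_i(z_l))\cdot\det(h_i(z_l)),\qquad g_i\in S_a,\quad h_i\in S_b.\tag{2.2}$$

Until §7 we take $n=2$, $X=\mathbb P^2$ and $G=GL(S_1)$. All $G$-modules are finite-dimensional and rational.

Let $X^{(k)}$ be the symmetric product and $X^{[k]}$ the Hilbert scheme. Let $E_d$ be the tautological bundle on $X^{[k]}$, with fibres $H^0(\mathcal O_\xi(d))$. For $d\ge k-1$, let $M_d$ be the kernel of the surjection $S_d\otimes\mathcal O\to E_d$.

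Put $A_d=\det E_0\otimes\det E_d$. This is the pullback of $\mathcal O(d)$ from $X^{(k)}$, twisted by $\mathcal O(-B)$, where $B$ is the reduced divisor of nonreduced schemes.

We use the following results.

**(Q1)** [CLPS, Theorem F]. For fixed $k$, $j$ and $i>0$, we have $H^i(X^{[k]},\wedge^jM_d\otimes A_d)=0$ for $d\gg0$.

**(Q2)** [CLPS, Theorem A]. For $d\gg0$, the projective secant variety $\mathbb P\sigma_k$ is arithmetically Cohen–Macaulay with rational singularities. It has dimension $3k-1$ and is resolved by $\mathbb P(E_d)$, while $\dim X^{[k]}=2k$. Consequently $H^0(\operatorname{Sym}^mE_d)=(R/I_k)_m$ and $H^{>0}(\operatorname{Sym}^mE_d)=0$ for $d\gg0$.

**(Q3)** [We, Theorem 5.1.2]. For $d\ge k-1$, there is a minimal complex of graded free $R$-modules with
$$F_s=\bigoplus_i H^i(\wedge^{s+i}M_d\otimes A_d)\otimes R(-s-i),\qquad H_{-i}(F_\bullet)=\bigoplus_l H^i(\operatorname{Sym}^lE_d\otimes A_d).$$

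**(Q4)** [Ko, Theorem 1]. Let $f:Y\to Z$ be a proper morphism of varieties with $Rf_*\mathcal O_Y=\mathcal O_Z$. If $Y$ has rational singularities, so does $Z$. In particular, $Z$ is normal and Cohen–Macaulay.

### The sheaves $\mathcal L_{k,j}$

Write the points of $X^k\times X^j$ as $(z_1,\dots,z_k;w_1,\dots,w_j)$. Let $\mathcal L_{k,j}$ be the coherent sheaf on $X^{(k)}\times X^{(j)}$ of functions on $X^k\times X^j$ that

* are symmetric in the $z$-points and alternating in the $w$-points, and
* vanish whenever a $z$-point coincides with any other of the $k+j$ points.

The twist $\mathcal L_{k,j}(d,e)$ has degree $d$ in each $z$-point and degree $e$ in each $w$-point. We denote its cohomology by $H^i(k,j;d,e)$. By (2.1),
$$H^0(k,0;d,e)=(I_{k-1})_k.$$

**Lemma 2.1.** *For $k\ge1$ and $e\ge k-1$, we have $H^i(k,j;d,e)=H^i(X^{[k]},\wedge^jM_e\otimes A_d)$.*

*Proof.* On $X^{[k]}\times X^j$, let $\mathcal F$ be the tensor product of $\mathcal O(-B)$ with the ideals of the $j$ reduced loci $\{w_l\in\xi\}$. The universal family is flat over $X^{[k]}$, so the tensor product of these $j$ ideals is their intersection. No component of these loci lies over $B$. Hence $\mathcal F$ is the radical ideal of their union with $B\times X^j$.

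Let $h$ be the map to $X^{(k)}\times X^{(j)}$. The $\mathfrak S_j$-alternating part of $h_*\mathcal F$ is then $\mathcal L_{k,j}$.

Projecting to $X^{[k]}$ shows that the alternating part of $H^i(\mathcal F(d,e))$ is $H^i(\wedge^jM_e\otimes A_d)$. Take $d=e\gg0$. Then (Q1) and Serre's theorems show that the alternating part of $R^ih_*\mathcal F$ is zero for $i>0$. The lemma follows from the Leray spectral sequence. ∎

## 3. A filtration along a line

Fix a nonzero $\ell\in S_1$. Put $\Lambda=\{\ell=0\}$ and $\bar S=S/\ell S$. Let $P\subset G$ be the stabilizer of $\mathbb C\ell$. We write $\langle c\rangle$ for the twist by the character $(\mathbb C\ell)^{\otimes c}$ of $P$.

Choose an affine chart with coordinates $(x,y)$ in which $\Lambda=\{x=0\}$. The powers of such charts cover $X^{k+j}$. We expand functions in monomials in the $x$-coordinates, with coefficients that are polynomials in the $y$-coordinates.

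Given such a monomial, let $U_q$ be the set of $z$-points with exponent $q$, and let $V_q$ be the set of $w$-points with exponent $q$. Call these sets the *layers*, and order them as $U_0,V_0,U_1,V_1,\dots$. The *type* of the monomial is the sequence of their sizes,
$$\tau=(u_0,v_0,u_1,v_1,\dots).$$
Order types lexicographically. Multiplication by an $x$-coordinate lowers the type.

For each type $\tau$, fix a monomial $x^\tau$ of that type. With $U_{-1}=V_{-1}=\emptyset$, put
$$K_q=U_q\cup V_q\cup U_{q+1},\qquad \Phi_\tau=\prod_{q\ge-1}\Delta(K_q),$$
where $\Delta$ denotes the Vandermonde product in the $y$-coordinates.

**Lemma 3.1.** *Consider the sections of $\mathcal L_{k,j}$ over the chart all of whose monomials have type at most $\tau$. Their coefficients of $x^\tau$ are exactly the polynomials $\Phi_\tau g$ with $g$ symmetric in each layer.*

*Proof.* **Necessity.** Take two points in the same $K_q$, at least one of them a $z$-point. Set them equal and extract the coefficient of the image of $x^\tau$. The result is zero. It is a sum over all ways of dividing their total exponent between the two points.

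With one exception, every division other than the original moves one of the points into a layer preceding both original layers. That raises the type, so it contributes nothing. The exception is the interchange of a point of $U_q$ with a point of $U_{q+1}$. By symmetry, this contributes the same as the original division.

So the coefficient of $x^\tau$ vanishes when the two $y$-coordinates agree. This coefficient is also alternating in each $V_q$. It is symmetric in each $U_q$, so it vanishes doubly on the diagonals of $U_q$. It is therefore of the form $\Phi_\tau g$.

**Sufficiency.** For $\varepsilon\in\{0,1\}$, the sets $K_q$ with $q\equiv\varepsilon\pmod 2$ are disjoint, and their union contains every $z$-point. Form a determinant $D_\varepsilon$ whose rows are indexed by this union. For each $q\equiv\varepsilon$, give it a group of $|K_q|$ columns, obtained by evaluating functions of the form $x^{\lceil q/2\rceil}g(y)$. Put
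$$f=D_0D_1\prod_q\prod_{w\in V_q}x_w^{\lfloor q/2\rfloor}.$$
This function is symmetric in the $z$-points and vanishes on all the required diagonals.

Expand both determinants along their groups of columns. In each term, every point receives two labels:

* A $z$-point receives the indices $\kappa,\kappa'$ of its two groups. Its exponent $c$ satisfies $2c-1=\kappa+\kappa'$.
* A point $w\in V_q$ receives the index $\kappa\equiv q$ of its group, and we give it the second label $q$. Its exponent $c$ satisfies $2c=\kappa+q$.

Thus the sum of the two labels of a point is the position of its layer, with $U_0,V_0,U_1,\dots$ numbered $-1,0,1,\dots$. The multiset of all labels is the same in every term.

Among the pairings of a multiset of integers, the increasing list of pair sums is lexicographically smallest exactly when consecutive elements are paired. To see this, note that the two smallest elements must be paired, and use induction. In our case the consecutive pairing consists of $u_q$ pairs $(q-1,q)$ and $v_q$ pairs $(q,q)$, for each $q$.

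It follows that every term has type at most $\tau$. In a term of type $\tau$, every $w\in V_q$ has exponent $q$, and every $z$-point of exponent $q$ has labels $q-1,q$. So the coefficient of $x^\tau$ in $f$ is $\pm\prod_q a_q$, where $a_q$ is the determinant of the chosen functions $g(y)$ on $K_q$. These determinants span all alternating polynomials on $K_q$.

Multiply $f$ by symmetric polynomials in the $y$-coordinates of the sets $V_q$, antisymmetrize in $w$, and take linear combinations. We obtain $\Phi_\tau g$ for every $g$ in the ring generated by the symmetric polynomials of the sets $K_q$ and $V_q$. Starting from $K_{-1}=U_0$, we see inductively that this ring contains the power sums of each $U_q$. It therefore contains every polynomial symmetric in each layer. ∎

Given a type, let $t\ge1$ be the least positive index with $u_t=0$. The *head* of the type is
$$\rho=(u_0,v_0,\dots,u_{t-1},v_{t-1},0).$$
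There are finitely many heads, and they inherit the lexicographic order. A head involves $k_1=\sum_{q<t}u_q$ of the $z$-points and $j_1=\sum_{q<t}v_q$ of the $w$-points. The other $k_2=k-k_1$ and $j_2=j-j_1$ points are called *residual*.

Let $F_\rho\subset\mathcal L_{k,j}(d,e)$ consist of the sections all of whose monomials have head at most $\rho$. It is defined by a monomial ideal in the local equations of $\Lambda$. It is therefore independent of the chart and stable under $P$.

Let $\mathcal C_\rho$ be the sheaf on $\prod_{q<t}\Lambda^{(u_q)}\times\Lambda^{(v_q)}$ of forms $\Phi_\rho g$, with $g$ symmetric in each layer, that have degree $d-q$ in the points of $U_q$ and degree $e-q$ in the points of $V_q$. It is a line bundle on $\prod\mathbb P^{u_q}\times\mathbb P^{v_q}$. Subtracting the degrees of $\Phi_\rho$ shows that its degrees $\alpha_q,\beta_q$ satisfy
$$\begin{aligned}\alpha_q+u_q&=d+2-q-(u_{q-1}+u_q+u_{q+1})-(v_{q-1}+v_q),\\ \beta_q+v_q&=e+1-q-u_q-u_{q+1}.\end{aligned}\tag{3.1}$$
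A factor contributes higher cohomology only if the corresponding number in (3.1) is negative.

The group $P$ acts on $H^*(\mathcal C_\rho)$ through $GL(\bar S_1)$. Scalars in $GL(\bar S_1)$ act with weight
$$D_\rho=\sum_{q<t}\bigl(u_q(d-q)+v_q(e-q)\bigr).$$
Finally, put $n_\rho=\sum_{q<t}q(u_q+v_q)+(t+1)k_2+tj_2$.

**Proposition 3.2.** *The quotient $F_\rho/F_{<\rho}$ is $P$-equivariantly isomorphic to the direct image, under the finite map that adds cycles, of*
$$\mathcal C_\rho\boxtimes\mathcal L_{k_2,j_2}(d-t-1,e-t)\langle n_\rho\rangle.$$

*Proof.* For $f\in F_\rho$, let $f_\rho$ be the coefficient of the fixed monomial $x^\rho$ in the head points. The map $f\mapsto f_\rho$ has kernel $F_{<\rho}$. It is the natural map to a graded piece of a filtration by monomial ideals, so it glues and is equivariant, with the stated twists.

The function $f_\rho$ is divisible by $x^{t+1}$ in each residual $z$-point and by $x^t$ in each residual $w$-point, since otherwise a larger head would occur. It satisfies the conditions defining $\mathcal L_{k_2,j_2}$ in the residual points. The necessity argument of Lemma 3.1, applied to pairs of head points, shows that it is divisible by $\Phi_\rho$. So $f_\rho$ lies in the stated sheaf.

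Conversely, let $\theta$ be a section of that sheaf over the chart, homogeneous in $x$ and written with the above powers of $x$ included. Let $\tau'$ be its largest type in the residual points, and put $\tau=\rho+\tau'$. Since $U_t$ is empty, $\Phi_\tau=\Phi_\rho\Phi_{\tau'}$.

By necessity in Lemma 3.1, the coefficient of $x^{\tau'}$ in $\theta$ has the form $\Phi_\tau g$. By sufficiency, there is an $x$-homogeneous $f\in F_\rho$ such that $\theta-f_\rho$ has smaller type. There are finitely many types of a given degree, so repeating this proves surjectivity. ∎

### The two steps

We use Proposition 3.2 in two ways. In each, $(k_2,j_2;d_2,e_2)$ denotes the *residual quadruple* of a graded piece.

**The $z$-step ending at $(d,e)$** is the inclusion $\mathcal L_{k,j}(d-1,e)\langle k\rangle\subset\mathcal L_{k,j}(d,e)$. Its cokernel is filtered by the pieces with $u_0\ge1$. These have
$$1\le t\le k_1,\qquad (d_2,e_2)=(d-t-1,\ e-t).$$

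**The $w$-step ending at $(d,e)$** is the inclusion $\mathcal L_{k,j}(d,e-1)\langle j\rangle\subset\mathcal L_{k,j}(d,e)$. Up to the twist $\langle -k\rangle$, its cokernel is filtered by the pieces of $\mathcal L_{k,j}(d+1,e)$ with $u_0=0<v_0$. These have
$$1\le t\le k_1+1,\qquad j_1\ge1,\qquad (d_2,e_2)=(d-t,\ e-t).$$

In both steps, the nonempty $z$-layers of the head have consecutive degrees, the smallest being $d_2+2$. Hence
$$D_\rho\le k_1\Bigl(d_2+1+\frac{k_1+1}2\Bigr)+j_1e.\tag{3.2}$$

**Lemma 3.3.** *Let $d\ge k+j-1$. In the $z$-step ending at $(d,e)$, the bundles $\mathcal C_\rho$ have no higher cohomology if $e\ge k-1$. The same holds in the $w$-step if $e\ge k$.*

*Proof.* In a $z$-step, $u_0,\dots,u_{t-1}\ge1$. So for $q<t$,
$$q+u_{q-1}+u_q+u_{q+1}\le k+1,\qquad q+u_q+u_{q+1}\le k.\tag{3.3}$$
In a $w$-step, both bounds increase by one, and $d$ is replaced by $d+1$ in (3.1). In either case all the numbers in (3.1) are nonnegative. ∎

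## 4. The vanishing theorem

Consider the one-parameter subgroup of $P$ that fixes $\ell$ and scales two complementary variables. Call its weights *heights*. Twisting by $\langle c\rangle$ does not change heights, and $H^*(\mathcal C_\rho)$ has height $D_\rho$.

Scalars in $G$ act on $H^i(k,j;d,e)$ with weight $kd+je$. The torus weights of a $G$-module are invariant under permutations of the three variables. Therefore:

$$\text{if }H^i(k,j;d,e)\ne0,\text{ it has a height at least }\tfrac23(kd+je).\tag{4.1}$$

Call $(k,j;d,e)$ *admissible* if
$$e\ge k-1\quad\text{and}\quad d\ge e+j-1.$$
If both ends of a step are admissible, then Lemma 3.3 applies to that step. The formulas for $(d_2,e_2)$ show that all its residual quadruples are admissible as well.

We first treat $k\le1$. For $k=0$, we always have $H^1=0$. For $k=1$ and $e\ge0$, the bundle $M_e$ on $\mathbb P^2$ is $1$-regular, so $\wedge^jM_e$ is $j$-regular. Lemma 2.1 then gives Green's vanishing
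$$H^1(1,j;d,e)=0\qquad(e\ge0,\ d\ge j-1).\tag{4.2}$$

**Proposition 4.1.** *Suppose that $(k,j;d,e)$ is admissible and $H^1(k,j;d,e)\ne0$. Then $k\ge2$, and:*

*(a) every height of $H^1(k,j;d,e)$ is at most*
$$\phi(k,j)=k(k-2)+(2k-2)j+\min(j,k+1);$$

*(b) $e\le 2k-3$ and $d\le\frac32k+2j-3$.*

*Proof.* The preceding discussion gives $k\ge2$.

**(a) implies (b).** By (4.1), we have $2(kd+je)\le3\phi$. Suppose $e\ge 2k-2$. Then $d\ge 2k+j-3$, and
$$2(kd+je)-3\phi\ \ge\ k^2+2j-3\min(j,k+1)\ \ge\ k^2-k-1>0,$$
a contradiction. Next, using $e\ge k-1$ and $\min(j,k+1)\le j$, we get
$$2kd\le 3k^2-6k+(4k-1)j,$$
which gives the bound on $d$.

We prove (a) by induction on $k+j$, and then on $d+e$.

**The initial case $(d,e)=(k+j-2,k-1)$.** Line bundles on $X^{k+j}$ have no $H^1$. The quotient of the sheaf of all symmetric-alternating functions by $\mathcal L_{k,j}$ embeds, by restriction, into the functions on the two diagonals $z_1=z_2$ and $z_1=w_1$. Hence $H^1(k,j;d,e)$ is a subquotient of two copies of
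$$S_d^{\otimes k}\otimes S_e\otimes\wedge^{j-1}S_e,$$
or of $S_d^{\otimes k}$ if $j=0$.

The space $S_e=S_{k-1}$ has exactly $k$ monomials of height $k-1$, and its other monomials have height at most $k-2$. So all heights are at most
$$kd+(k-2)j+\min(j,k+1)=\phi(k,j).$$

**The inductive step.** Every other admissible pair $(d,e)$ is reached by a step from an admissible pair. Use a $z$-step if $d\ge e+j$, and a $w$-step otherwise. By the long exact sequence, it suffices to bound the heights of each nonzero
$$H^0(\mathcal C_\rho)\otimes H^1(k_2,j_2;d_2,e_2).$$

By induction, (a) and (b) hold for the residual quadruple. Thus
$$e=e_2+t\le(2k_2-3)+(k_1+1)\le 2k-2$$
and
$$d_2+1+\frac{k_1+1}2\le\frac32k_2+2j_2+\frac{k_1-3}2\le k+k_2-2+2j_2.$$
By (3.2),
$$D_\rho\le k_1(k+k_2-2+2j_2)+(2k-2)j_1\le\phi(k,j)-\phi(k_2,j_2).$$
This proves (a). ∎

**Corollary 4.2.** *We have $H^1(k,j;d,e)=0$ in each of the following cases:*

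1. *the quadruple is admissible and $d\ge 2(k+j)-3$;*
2. *$e\ge 2k-2$ and $d\ge 2k+j-3$.*

*Proof.* Case (1) follows from Proposition 4.1(b), since $k\ge 2$ there.

In case (2), we may assume $k\ge2$ by (4.2). We use induction on $k+j$, and then on $e$. If $e=2k-2$, the quadruple is admissible and Proposition 4.1(b) applies.

If $e\ge 2k-1$, use the $w$-step ending at $(d,e)$. Lemma 3.3 applies to it. Its residual quadruples satisfy (2), because $t\le k_1+1$ and $j_1\ge1$. So all its pieces have $H^1=0$. ∎

**Lemma 4.3.** *Fix $k$, $j$ and $e\ge k-1$. Then $H^{>0}(k,j;d,e)=0$ for $d\gg0$.*

*Proof.* For $H^1$ this is Corollary 4.2(1). For the higher groups, use induction on $k+j$.

By Fujita vanishing, there is $e_0\ge e$ such that $H^{>0}(k,j;d,e_0)=0$ for all large $d$. Consider the finitely many $w$-steps from $(d,e)$ to $(d,e_0)$. Their residual quadruples have fewer points and satisfy $e_2\ge k_2-1$. By induction and Lemma 3.3, their pieces have no higher cohomology for $d\gg0$. So these steps are isomorphisms on $H^i$ for $i\ge2$. ∎

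**Theorem 4.4.** *Let $d,e\ge 2k-2$ and $i\ge1$. If $H^i(k,j;d,e)\ne0$, then*
$$j-i\ge d-2k+3.$$

*Proof.* We use induction on $k$. For $k=0$ there is no higher cohomology, since $e\ge-2$. For $i=1$ the assertion is Corollary 4.2(2).

Let $k\geq 1$ and $i\ge2$. By Lemma 4.3, for some $d'>d$ the $z$-step ending at $(d',e)$ is not injective on $H^i$. So one of its pieces satisfies
$$H^{i_1}(\mathcal C_\rho)\ne0,\qquad H^{i_2}(k_2,j_2;d_2,e_2)\ne0,\qquad i_1+i_2=i-1\ge1.$$

Suppose $i_2>0$. Since $1\le t\le k_1$, we have $e_2\ge 2k_2-2$ and $d_2-2k_2\ge d-2k+1$. By induction, $j_2-i_2\ge d-2k+4$.

Suppose $i_1>0$. By (3.1) and (3.3), the factors $\mathbb P^{v_q}$ contribute no higher cohomology. So $i_1$ is the sum of those $u_q$ for which $\alpha_q+u_q<0$. Let $q$ be the least such index. By (3.1) and (3.3):

* if $q=0$, then $j_1\ge d'+3-k$ and $i_1\le k$;
* if $q\ge1$, then $j_1\ge d'+2-k$ and $i_1\le k-1$.

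In both cases $j_1-i_1\ge d-2k+4$.

Thus both $j_1-i_1$ and $j_2-i_2$ are nonnegative, and at least one of them is at least $d-2k+4$. Their sum is $j-i+1$. ∎

## 5. Syzygies and singularities

Let $p\ge0$, $d\ge 2r+p-2$ and $1\le k\le r$. Put
$$N_k=\bigoplus_l H^0(X^{[k]},\operatorname{Sym}^lE_d\otimes A_d).$$
By Lemma 2.1 and Theorem 4.4, the terms $F_s$ in (Q3) with $s\le p$ have no summands with $i>0$. Therefore
$$H^{>0}(\operatorname{Sym}^lE_d\otimes A_d)=0\quad\text{for all }l,\tag{5.1}$$
and $\operatorname{Tor}_s^R(N_k,\mathbb C)$ lies in degree $s$ for $0\le s\le p$. In particular, $N_k$ is generated in degree zero.

Following [ENP, CLPS], we now identify $N_k$. The total space $T_k$ of $E_d^\vee$ consists of pairs $(\xi,\lambda)$ with $\lambda\in H^0(\mathcal O_\xi(d))^*$. It maps properly onto $\sigma_k$.

The determinant of the pairing $(f,g)\mapsto\lambda(fg)$ on $\mathcal O_\xi\times\mathcal O_\xi(d)$ defines a map $A_d\to\operatorname{Sym}^kE_d$. Over a reduced scheme it is the product $c_1\cdots c_k$ of the coordinates of $\lambda$. It does not vanish identically over a general point of $B$, because the corresponding scheme is Gorenstein. So its zero scheme is the reduced closure of $\{c_1\cdots c_k=0\}$. This gives:

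**(5.2)** The subsheaf $\operatorname{Sym}^{m-k}E_d\otimes A_d\subset\operatorname{Sym}^mE_d$ consists of the sections that are divisible by $c_1\cdots c_k$ over reduced schemes.

Pullback to $T_k$ therefore gives an injection $I_{k-1}/I_k\to N_k(-k)$. It is bijective in degree $k$, by (2.1) and Lemma 2.1. Since $N_k$ is generated in degree zero,
$$I_{k-1}/I_k\cong N_k(-k).\tag{5.3}$$

**Proof of Theorem A(2).** The module $R/I_r$ has a filtration with quotients $\mathbb C,N_1(-1),\dots,N_r(-r)$. Hence $\operatorname{Tor}_s^R(R/I_r,\mathbb C)$ lies in degrees at most $r+s$ for $s\le p$. For $s\ge1$ it lies in degrees at least $r+s$, since $I_r$ vanishes in degrees at most $r$. ∎

**Proof of Theorem A(1).** Fix $m\ge1$. Let $\mathcal I_k\subset\mathcal O_{X^{(m)}}$ be the radical ideal of the cycles with at most $k$ distinct points. Then $\mathcal I_0=\mathcal O$ and $H^0(\mathcal I_k(d))=(I_k)_m$.

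Let $\pi:W_k\to X^{[k]}$ be the $m$-th relative symmetric power of the universal family. It is finite, flat and generically étale, so $W_k$ is reduced. Let $\psi:W_k\to X^{(m)}$ be the natural map.

Let $\mathcal J_k\subset\mathcal O_{W_k}$ be the ideal of the closure of the locus where $\xi$ is reduced and the cycle omits a point of $\xi$. By construction and (5.2),
$$\pi_*\psi^*\mathcal O(d)=\operatorname{Sym}^mE_d,\qquad \pi_*(\mathcal J_k\otimes\psi^*\mathcal O(d))=\operatorname{Sym}^{m-k}E_d\otimes A_d.$$

Pullback of functions gives maps
$$\mathcal O/\mathcal I_k\to R\psi_*\mathcal O_{W_k},\qquad \mathcal I_{k-1}/\mathcal I_k\to R\psi_*\mathcal J_k,\tag{5.4}$$
which do not depend on $d$. After twisting by $\mathcal O(d)$ with $d\gg0$, both induce isomorphisms on cohomology. For the first this is (Q2), and for the second it is (5.1) and (5.3). So both maps are isomorphisms.

Now let $d\ge 2r-2$ be arbitrary. By the second isomorphism in (5.4), together with (5.1) and (5.3), the sheaf $(\mathcal I_{k-1}/\mathcal I_k)(d)$ has no higher cohomology for $k\le r$, and its sections are $(I_{k-1}/I_k)_m$.

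Hence $(\mathcal O/\mathcal I_r)(d)$ has no higher cohomology, and its sections are $(R/I_r)_m$. By the first isomorphism in (5.4), the same holds for $\operatorname{Sym}^mE_d$ on $X^{[r]}$. This is also true for $m=0$, since $X^{[r]}$ is a smooth rational variety.

Thus $f:T_r\to\sigma_r$ satisfies $Rf_*\mathcal O_{T_r}=\mathcal O_{\sigma_r}$. Apply (Q4). ∎

## 6. Catalecticant minors

Put $m=r+1$. In the range of Theorem A(3) we have $d\ge 2r-1$, so $I_r$ is generated in degree $m$ by Theorem A(2). It remains to show that the products (2.2) span $(I_r)_m$.

Fix $a$, and put
$$L_k(b)=H^0(k,m-k;a+b,a).$$
Then $L_0(b)=\wedge^mS_a$ and $L_m(b)=(I_r)_m$. Define $\partial:S_b\otimes L_{k-1}(b)\to L_k(b)$ by
$$(\partial_g\theta)(z;w)=\sum_{i=1}^k g(z_i)\,\theta(z_1,\dots,\widehat{z_i},\dots,z_k;\ z_i,w_1,\dots,w_{m-k}).$$
Each summand vanishes on the required diagonals. For $\theta\in\wedge^mS_a$ we have
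$$\partial_{g_1}\cdots\partial_{g_m}\theta=\pm\det(g_i(z_l))\,\theta.$$
So it suffices to prove that all the maps $\partial$ are surjective.

Call a $P$-module *positive* if it has no nonzero $P$-map to any $G$-module. Extensions of positive modules are positive.

**Lemma 6.1.** *Let $\Gamma$ be a $G$-module. Let $C$ be a $GL(\bar S_1)$-module all of whose highest weights $(\lambda_1,\lambda_2)$ satisfy $\lambda_1>\nu$. Then $C\otimes\Gamma\langle\nu\rangle$ is positive. The hypothesis on $C$ holds if scalars act on it with weight greater than $2\nu$.*

*Proof.* A $P$-map to a $G$-module $Q$ is the same as a $P$-map $C\langle\nu\rangle\to\Gamma^*\otimes Q$. A nonzero image of a highest weight vector of $C$ would be an eigenvector of a Borel subgroup of $G$, of weight $(\nu,\lambda_1,\lambda_2)$. This weight is not dominant, so the image is zero. ∎

**Proposition 6.2.** *Let $1\le k\le m$, $a\ge m-1$ and $b\ge\max(m-2,m-k)$. Then $\partial:S_b\otimes L_{k-1}(b)\to L_k(b)$ is surjective.*

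*Proof.* Put $j=m-k$ and $d=a+b\ge 2m-3$. Let $Q(b)$ be the cokernel. We compare it with the cokernel $Q(b+1)$ of
$$\partial:S_{b+1}\otimes L'\to L'',\qquad L'=L_{k-1}(b+1),\quad L''=L_k(b+1).$$

**Step 1: the graded pieces of $L'$.** The sections with $u_0=v_0=0$ form the *bottom piece*
$$H^0(k-1,j+1;d,a-1)\langle m\rangle.$$

For $(k-1,j+1)$, the three pairs $(d,a-1)$, $(d,a)$ and $(d+1,a)$ are admissible. The residual quadruples of the two steps between them have $d_2=d-t$ and $k_2+j_2\le m-t$. By Lemma 3.3 and Corollary 4.2(1), $H^1$ vanishes for the bottom sheaf and for all the other graded pieces.

So for each head $\rho$ with $(u_0,v_0)\ne(0,0)$,
$$\operatorname{gr}_\rho L'=H^0(\mathcal C_\rho)\otimes\Gamma_\rho\langle n_\rho\rangle,$$
where $\Gamma_\rho=H^0(k_2,j_2;d-t,a-t)$ is a $G$-module.

**Step 2: the leading term of $\partial$.** For a head $\rho$ of $L'$ with $v_0\ge1$, put
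$$\rho^+=(u_0+1,v_0-1,u_1,v_1,\dots).$$
This defines an order-preserving bijection onto the heads of $L''$ with nonzero first entry. It does not change the residual quadruple.

The operator $\partial_g$ raises the first entry of a type only by converting a point of $V_0$ into a point of $U_0$. That term depends only on $g$ modulo $\ell$. Hence $\partial$ induces a map
$$\bar S_{b+1}\otimes\operatorname{gr}_\rho L'\longrightarrow\operatorname{gr}_{\rho^+}L''\subset H^0(\mathcal C_{\rho^+})\otimes\Gamma_\rho\langle n_\rho\rangle$$
of the form $\bar\partial\otimes\mathrm{id}$. We claim that $\bar\partial:\bar S_{b+1}\otimes H^0(\mathcal C_\rho)\to H^0(\mathcal C_{\rho^+})$ is surjective.

Divide by the factor $\prod_{q\ge0}\Delta(K_q)$, which is common to $\Phi_\rho$ and $\Phi_{\rho^+}$. Put $\beta=a+1-|K_0|\ge0$. Up to a nonzero scalar and unchanged tensor factors, $\bar\partial$ becomes
$$\bar S_{b+1}\otimes\wedge^{u_0}\bar S_{\beta+b+1}\otimes\operatorname{Sym}^{v_0}\bar S_\beta\longrightarrow\wedge^{u_0+1}\bar S_{\beta+b+1}\otimes\operatorname{Sym}^{v_0-1}\bar S_\beta,$$
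$$g\otimes\omega\otimes h^{v_0}\longmapsto(gh\wedge\omega)\otimes h^{v_0-1}.$$

The map $g\otimes h^{v_0}\mapsto gh\otimes h^{v_0-1}$ is the restriction of sections of $\mathcal O(b+1,\beta)$ from $\mathbb P^1\times\mathbb P^{v_0}$ to the universal divisor, which has bidegree $(v_0,1)$. Since $v_0\le j+1\le b+1$, we have $H^1(\mathcal O(b+1-v_0,\beta-1))=0$. So the restriction is surjective, and the claim follows.

**Step 3: comparison of the cokernels.** Let $L'_{\le c}$ and $L''_{\le c}$ consist of the sections all of whose types have $u_0\le c$. Filter $S_{b+1}\otimes L'$ by the submodules
$$\ell S_b\otimes L'_{\le c}+S_{b+1}\otimes L'_{\le c-1}.$$
The map $\partial$ sends this submodule into $L''_{\le c}$. For $c=0$, it is the original map twisted by $\langle k\rangle$.

For $c\ge1$, the graded map is
$$(\ell S_b\otimes\operatorname{gr}_cL')\oplus(\bar S_{b+1}\otimes\operatorname{gr}_{c-1}L')\longrightarrow\operatorname{gr}_cL''.$$
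By Step 2, it is already surjective on the second summand. The snake lemma gives an exact sequence of $P$-modules
$$K\longrightarrow Q(b)\langle k\rangle\longrightarrow Q(b+1)\longrightarrow0.\tag{6.1}$$
Here $K$ has a filtration whose pieces are of three kinds:

1. $\bar S_{b+1}$ tensored with the bottom piece of $L'$;
2. $\ell S_b\otimes\operatorname{gr}_\rho L'$, for heads with $u_0\ge1$;
3. $\ker\bar\partial\otimes\Gamma_\rho\langle n_\rho\rangle$, for heads with $(u_0,v_0)\ne(0,0)$, where we set $\bar\partial=0$ if $v_0=0$.

**Step 4: $K\langle-k\rangle$ is positive.** After this twist, every piece has the form $C\otimes\Gamma\langle\nu\rangle$ of Lemma 6.1.

For the first kind, $C=\bar S_{b+1}$ and $\nu=m-k<b+1$, so the lemma applies.

For the second kind $\nu=n_\rho-(k-1)$, and for the third kind $\nu=n_\rho-k$. Write $n_\rho-(k-1)$ as a sum over the $m$ points by subtracting $1$ from the contribution of each $z$-point to $n_\rho$. Every point then contributes at most $t$. A point of $U_q$ contributes $q-1$, and a point of $V_0$ contributes $0$.

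Select one point from each of $U_0,\dots,U_{t-1}$. If $U_0$ is empty, which happens only for the third kind, select a point of $V_0$ in its place. In every case we obtain
$$2\nu\le2\sum_{q=0}^{t-1}(q-1)+2t(m-t)=t(2m-t-3).$$

If $C\ne0$, every head point has nonnegative degree. The selected point of $U_q$ has degree $d+1-q$. A selected point of $V_0$, together with the factor $\bar S_{b+1}$, has degree $a+b+1=d+1$. So scalars act on $C$ with weight at least
$$\sum_{q=0}^{t-1}(d+1-q)\ \ge\ t(2m-2)-\frac{t(t-1)}2\ >\ 2\nu.$$
Lemma 6.1 applies again.

**Step 5: conclusion.** By Step 4, the first map in (6.1) is zero. So $Q(b)\langle k\rangle\cong Q(b+1)$ as $P$-modules. Taking determinants shows that the character $(\mathbb C\ell)^{\otimes k\dim Q(b)}$ of $P$ extends to $G$. This forces $Q(b)=0$. ∎

**Proof of Theorem A(3).** If $a,b\ge r$, Proposition 6.2 applies for every $k$.

Now let $(a,b)=(r,r-1)$. The case $r=1$ is trivial, so assume $r\ge2$. The proposition applies for $k\ge2$. For $k=1$, the map $\partial$ is a Koszul differential, and its cokernel is
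$$K_{r,1}(X,\mathcal O(r-1);\mathcal O(r)).$$
By Green's duality theorem [Gr, Theorem 2.c.6], this is dual to
$$K_{s,0}(X,\mathcal O(r-2);\mathcal O(r)),\qquad s=\binom{r+2}2-3-r.$$
Green's vanishing theorem [Gr, Theorem 3.a.1] says that this group is zero if $s\ge h^0(\mathcal O(r-2))=\binom r2$. Here $s-\binom r2=r-2\ge0$. ∎

**Remark 6.3.** The equality $I_r=J_{r+1}(a,b)$ also holds for $n=2$, $r=3$ and $a=b=2$. By [LO, Theorem 3.2.1], the ideal $J_4(2,2)$ defines $\mathbb P\sigma_3$ as a scheme. Its codimension is $6$, the generic codimension for the $4\times4$ minors of a symmetric $6\times6$ matrix. It is therefore perfect [Ku], and hence saturated.

## 7. More variables

Now let $n\ge2$ be arbitrary. Let $\sigma_r^{\mathrm{pl}}\subset S_d^*$ be the union, over all planes $\Pi\subset\mathbb P^n$, of the cones over the $r$-th secant varieties of $v_d(\Pi)$. The next theorem extends [Ka, §4] from two essential variables to three.

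**Theorem 7.1.** *If $d\ge 2r-2$, then $\sigma_r^{\mathrm{pl}}$ is a closed subvariety, normal and Cohen–Macaulay with rational singularities. If $(a,b)$ is as in Theorem A(3) or Remark 6.3, its ideal is*
$$J_4(1,d-1)+J_{r+1}(a,b).$$

*Proof.* We use Kempf's method, as in [Ka]. Let $\mathcal Q$ be the universal bundle on the Grassmannian of rank-three quotients of $S_1$.

By Bott's theorem, for every partition $\lambda$ with at most three parts, $\mathbb S_\lambda\mathcal Q$ has no higher cohomology and has sections $\mathbb S_\lambda S_1$. Thus global sections are exact on bundles associated with polynomial $GL_3$-modules. Moreover, $F(S_1)\to H^0(F(\mathcal Q))$ is surjective for every polynomial functor $F$.

Let $\mathcal A=\operatorname{Sym}(\operatorname{Sym}^d\mathcal Q)$, and let $\mathcal B$ be its quotient by the fibrewise secant ideal. By Theorem A(1), $\operatorname{Spec}\mathcal B$ has rational singularities. It maps properly to $S_d^*$, with image $\sigma_r^{\mathrm{pl}}$. The sheaf $\mathcal B$ has no higher cohomology, and both maps
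$$R\longrightarrow H^0(\mathcal A)\longrightarrow H^0(\mathcal B)$$
are surjective. The first assertion now follows from (Q4).

The kernel of the first map is the ideal of the variety of forms in at most three essential variables. By Porras's theorem this is $J_4(1,d-1)$; see [Po] or [Ka, §2].

The kernel of $\mathcal A\to\mathcal B$ is the image of
$$\wedge^{r+1}\operatorname{Sym}^a\mathcal Q\otimes\wedge^{r+1}\operatorname{Sym}^b\mathcal Q\otimes\mathcal A.$$
Taking global sections shows that the kernel of the second map is the image of $J_{r+1}(a,b)$. ∎

The next lemma uses the $\mathfrak{sl}_2$ argument behind McKay's propagation theorem; see [Ik].

**Lemma 7.2.** *For any $n$, if $b\ge m$, then $J_m(a,b)\subset J_m(a+1,b-1)$.*

*Proof.* Consider the map
$$S_i\otimes S_{b-1}\to S_{i-1}\otimes S_b,\qquad \ell^i\otimes g\mapsto\ell^{i-1}\otimes\ell g\quad(\ell\in S_1).$$
Up to a scalar, it is the raising operator of $\mathfrak{sl}_2$ on the weight space of weight $b-1-i$ in $\operatorname{Sym}^{i+b-1}(S_1\oplus S_1)$. It is therefore surjective for $i\le b$.

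Compose these maps for $i=m,\dots,1$, acting on a new copy of $S_{b-1}$ each time. We find that $S_b^{\otimes m}$ is spanned by the subspaces $\ell^{\otimes m}\cdot S_{b-1}^{\otimes m}$.

Antisymmetrizing, every alternating form of degree $b$ in $m$ points is a sum of terms $\ell(z_1)\cdots\ell(z_m)\,\theta$, with $\theta$ alternating of degree $b-1$. In (2.2), move the factor $\ell(z_1)\cdots\ell(z_m)$ to the other determinant. ∎

In particular, the ideals $J_m(a,d-a)$ coincide for $m-1\le a\le d-m+1$, and they contain the remaining ones. Apart from strictness of the inclusions, this is the conjecture of Geramita and Raicu [Ra, Conjecture 1.2], which Raicu reports as known for $m\le4$.

**Proof of Theorem B.** Any three points lie in a plane, so $\sigma_3=\sigma_3^{\mathrm{pl}}$. Apply Theorem 7.1. For $d\ge5$, Lemma 7.2 gives $J_4(1,d-1)\subset J_4(a,b)$ whenever $a\ge1$ and $b\ge3$. So the first catalecticant is redundant. ∎

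## 8. Proof of Theorem C

Let $n=2$, $d=2a$ and $r=3a$, with $a\ge4$. Let $C=\{c=0\}$ be a smooth plane cubic. Take a general
$$F\in H^0(\mathcal O_C(d))^*\subset S_d^*.$$

The curve $v_d(C)$ is an elliptic normal curve of degree $2r$. A general point of its span lies in the spans of exactly two divisors of degree $r$ [CC, Proposition 5.2]. Call these divisors $Z_1$ and $Z_2$.

The corresponding incidence variety is irreducible of dimension $2r$. So each $Z_i$ is a general reduced divisor, and all coefficients of $F$ on $Z_i$ are nonzero. The two divisors are disjoint, because any $2r-1$ points of $v_d(C)$ are linearly independent.

Each $Z_i$ imposes independent conditions in degree $a$. Hence $\operatorname{Cat}_{a,a}(F)$ has rank $r$, and its kernel is $cS_{a-3}$.

**The fibre over $F$.** Consider the tuples $(F',\xi,(I_\xi)_a,(I_\xi)_d)$, where $\xi\in X^{[r]}$ imposes independent conditions in degree $a$ and $F'$ annihilates $(I_\xi)_d$. Let $\widetilde\sigma$ be their closure in the product of $S_d^*\times X^{[r]}$ with two Grassmannians. It maps properly onto $\sigma_r$.

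A point $(F,\xi,W_a,W_d)$ of $\widetilde\sigma$ satisfies the closed conditions
$$W_a,W_d\subset I_\xi,\qquad S_aW_a\subset W_d\subset\ker F.$$
Since $W_a$ has codimension $r$, we get $W_a=cS_{a-3}$. Hence $\xi\subset C$. Then $(I_\xi)_d$ has codimension $r$, so it equals $W_d$. Thus $F$ lies in the span of $\xi$, and $\xi$ is $Z_1$ or $Z_2$.

The fibre over $F$ therefore has exactly two points. Near each of them, $\widetilde\sigma$ is a vector bundle over $X^{[r]}$, smooth of dimension $3r$.

**The two branches.** By Terracini's lemma, the differential at the $i$-th point has image
$$T_i=H^0(\mathcal I_{Z_i}^2(d))^\perp.$$
The bundle $\mathcal O_C(d)(-2Z_i)$ is nontrivial of degree zero. So
$$H^0(\mathcal I_{Z_i}^2(d))=c\cdot(I_{Z_i})_{d-3}.$$
The bundle $\mathcal O_C(d-3)(-Z_i)$ has degree $3a-9>0$, so $Z_i$ imposes independent conditions in degree $d-3$. Hence $\dim T_i=3d+r=3r$, and both differentials are injective. The germ of $\sigma_r$ at $F$ is thus the union of two smooth germs of dimension $3r$.

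The bundle $\mathcal O_C(d-3)(-Z_1-Z_2)$ has negative degree. Therefore $(I_{Z_1})_{d-3}+(I_{Z_2})_{d-3}$ has codimension
$$(6a-9)-2(3a-9)=9$$
in $S_{d-3}$. It follows that
$$\dim(T_1\cap T_2)=3d+9=2r+9\le 3r-3.$$

So $\sigma_r$ has exactly two branches at $F$, and they meet in codimension at least three. It is not normal there. By Hartshorne's theorem that Cohen–Macaulay local rings are connected in codimension one [Ha], applied to the completed local ring, it is not Cohen–Macaulay there either. ∎
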